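\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{An additive divisor problem with large coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for sums of $d(r_1n+f_1)d(r_2n+f_2)$ over $n\asymp x$ with arbitrary coefficients. For $f_i\ll r_ix$ it saves a power of $x$ unconditionally when $r_1r_2\le x^{1-\eps}$, the range which spectral methods give under the Ramanujan--Petersson conjecture. When $r_1$ and $r_2$ have divisors of suitable size, we go beyond this range.
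\end{abstract}

\maketitle

\section{Introduction}

The sum of $d(n)d(n+h)$ is the basic example of a shifted convolution, and spectral theory describes it very precisely (see \cite{Mot94,Meu01}). Applications often require linear factors in the arguments, and the question is then how large their coefficients may be. Let
\[ m_i(\xi):=r_i\xi+f_i,\qquad h:=r_1f_2-r_2f_1\ne0, \]
with integers $r_i\ge1$ and $f_i$. For $x_1,x_2\ge1$ and fixed smooth functions $w_1,w_2$ supported in $[1/2,1]$, consider
\[ D(x_1,x_2):=\sum_n w_1\Big(\frac{m_1(n)}{x_1}\Big)w_2\Big(\frac{m_2(n)}{x_2}\Big)d(m_1(n))d(m_2(n)). \]
We write
\[ R:=r_1r_2,\quad g:=(r_1,r_2),\quad x:=\min\Big\{\frac{x_1}{r_1},\frac{x_2}{r_2}\Big\},\quad X:=\max\{r_2x_1,r_1x_2\}. \]
Thus $n$ runs over an interval of length at most $x$, and the sum is empty unless $|h|\le X$. The main case is $x_i\asymp r_ix$, where $X\asymp Rx$. By $\theta\le7/64$ we denote an admissible exponent towards the Ramanujan--Petersson conjecture at all places \cite{Kim03}.

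For $g=1$, Duke, Friedlander and Iwaniec \cite{DFI94} evaluated $D(x_1,x_2)$ with an error $O(X^{1/2+\eps}(Rx)^{1/4})$. Topacogullari \cite[Theorem 1.1]{Top17} allowed any $g$ and, for $f_i\ll x_i^{1-\eps}$, obtained the error
\begin{equation}\label{top}
 O(r_0X^{1/2+\theta+\eps}),\qquad r_0:=\min\{(r_1,r_2^\infty),(r_2,r_1^\infty)\}.
\end{equation}
For $r_1=r_2=q$ the sum is a divisor correlation in a progression modulo $q$. If $q$ is squarefree and coprime to $h/q$, and $x_1\asymp x_2$, Grimmelt and Merikoski \cite[Theorem 1.2]{GM24} proved the bound $O(X^{1/2+\eps}(|h/q|^\theta+x^\theta))$. In \cite{GM25} they refined the dependence on $\theta$ in their method, and for counting elements of $\Gamma_0(R)$ they reached the factor $(1+X/R^2)^\theta$. Our first result holds for all values of the parameters.

\begin{thm}\label{thm1}
There is a polynomial $P$ of degree at most one in each variable, depending only on $r_1,r_2,f_1,f_2$, such that
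\[ D(x_1,x_2)=\int w_1\Big(\frac{m_1(\xi)}{x_1}\Big)w_2\Big(\frac{m_2(\xi)}{x_2}\Big)P(\log m_1(\xi),\log m_2(\xi))\,d\xi+O(X^\eps E), \]
where
\[ E:=X^{\frac12}+x^{\frac12}X^\theta R^{\frac12-2\theta}+\min\big\{X^{\frac12}|h/g|^\theta,\ x^{\frac12}X^\theta|h|^{\frac14-\theta}\big\}. \]
In particular, $E$ may be replaced by $X^{1/2+\theta}$ or by $X^{1/2}+x^{1/2}X^{1/4}$. The implied constant depends only on $w_1$, $w_2$ and $\eps$.
\end{thm}

The first of these two bounds removes from \eqref{top} both the factor $r_0$ and the condition on $f_1,f_2$. The second saves a power of $x$ whenever $X\le x^{2-\eps}$, which is all that $\theta=0$ would give. In the main case this is the range $r_1r_2\le x^{1-\eps}$. The polynomial $P$ is written down in \eqref{poly}. There is also a version with sharp cut-off.

\begin{thm}\label{thm2}
Let $I$ be an interval on which $m_1\asymp x_1$ and $m_2\asymp x_2$. Then
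\begin{equation}\label{sharp}
 \sum_{n\in I}d(m_1(n))d(m_2(n))=\int_IP(\log m_1(\xi),\log m_2(\xi))\,d\xi+\Delta(I)
\end{equation}
with
\[ \Delta(I)\ll X^\eps\Big((x_1x_2)^{\frac13}+x^{\frac12}X^\theta(R^2+|h|)^{\frac14-\theta}\Big). \]
\end{thm}

In the main case this is $O(R^{1/3}x^{2/3+\eps})$ for $R\le x$ and $|h|\le R^2(x/R)^{11/27}$. The bound in \cite[Theorem 1.2]{Top17} has the additional factor $(r_0R,h)^\theta r_0^{2/3+\theta}$. For $R=1$ we claim nothing new.

Once $r_1r_2>x$, these estimates are trivial even for $\theta=0$. Our third theorem passes this barrier.

\begin{thm}\label{thm3}
There is an absolute constant $c>0$ with the following property. Let $0<\eta\le c$ and $\delta=c\eta$. Assume for $i=1,2$ that $(r_i,f_i)=1$, that
\[ r_i\le x^{\frac12+\delta}, \]
and that $r_i$ has a divisor in $[x^\eta,x^{2\eta}]$. If $m_i\asymp r_ix$ on $I$, then \eqref{sharp} holds with $\Delta(I)\ll_\eta x^{1-\delta}$.
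\end{thm}

Taking $r_1=r_2=q$ in the last two theorems gives the following.

\begin{cor}\label{cor}
For $1\le l\le y$, $q\le y^{1/3}$ and any $a$,
\[ \sum_{\substack{y<n\le2y\\ n\equiv a\,(q)}}d(n)d(n+l)=\frac1q\int_y^{2y}P(\log\xi,\log(\xi+l))\,d\xi+O\big(y^{\frac34+\eps}q^{-\frac14}\big). \]
For some absolute $\delta>0$, the formula holds with error $O(y^{1-\delta}/q)$ for all $q\le y^{1/3+\delta}$ with no prime factor above $y^\delta$, provided that $(a(a+l),q)=1$.
\end{cor}

In \cite{GM24} the range $q\le y^{1/3-\eps}$ is reached for squarefree $q$ coprime to $l$, assuming $\theta=0$. We should say what remains open. One would like to have Theorem \ref{thm3} for all $r_1,r_2$ with $r_1r_2\le x^{1+\delta}$. Our method does not cover prime $r_i$, nor $r_i$ of very different sizes, and the constant $c$ is extremely small.

To prove Theorems \ref{thm1} and \ref{thm2} we open one divisor function and apply Voronoi summation to the other. The factor $r_0$ in \eqref{top} arises when the resulting Kloosterman sums are separated with Dirichlet characters. We instead recognise them as Kloosterman sums at many different cusps of $\Gamma_0(r_1r_2)$ and of groups of smaller level. The sum over these cusps is kept inside when we use Cauchy--Schwarz, in the spirit of the averaging over orbits in \cite{GM24}.

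Theorem \ref{thm3} needs no spectral theory. We use Jutila's circle method with factorable moduli, an idea of Munshi \cite{Mun13}, and are left with a sum of the shape
\[ \sum_{s,q\asymp\sqrt x}e\Big(\frac{h\overline{Rs}}q\Big)F_1(s,q)\overline{F_2(s,q)}, \]
where $F_i$ has period $r_i$. Any power saving is enough. If $k_i\mid r_i$, a class modulo $r_i/k_i$ consists of $k_i^2$ classes modulo $r_i$, but on it $F_i$ has only about $k_i$ degrees of freedom. We cover the range by translates of a small set on which both $F_1$ and $F_2$ are constrained in this way. By the $q$-van der Corput method \cite{HB78}, the exponentials behave on such a set like independent random variables. A matrix Khintchine inequality then gives the saving.

\section{Preliminaries}

The value of $\eps>0$ may change at each occurrence. As usual $e(z)=e^{2\pi iz}$, while $S(m,n;c)$ and $c_q(n)$ are the Kloosterman and Ramanujan sums. A form $r\xi+f$ is \emph{primitive} if $(r,f)=1$. Fractions are in lowest terms.

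\subsection{The Voronoi summation formula}

Let $m(\xi)=r\xi+f$ be primitive, let $W$ be smooth with compact support in $m>0$, and let $\alpha\in\Q$. Detecting the class $f\bmod r$ with additive characters and using \cite[\S4.5]{IK04}, we get
\begin{equation}\label{vor}
 \sum_nW(n)d(m(n))e(n\alpha)=\sum_{\substack{a/c\bmod1\\ ra/c\equiv\alpha\,(1)}}\frac1c\sum_{\nu\in\Z}e\Big(-\frac{fa+\nu\bar a}c\Big)I_\nu(c).
\end{equation}
Here $I_0(c)=\int W(\xi)(\log m(\xi)+2\gamma-2\log c)\,d\xi$, and for $\pm\nu>0$,
\[ I_\nu(c)=d(|\nu|)\int W(\xi)B_\pm\Big(\frac{4\pi\sqrt{|\nu|m(\xi)}}c\Big)d\xi,\qquad B_+=-2\pi Y_0,\quad B_-=4K_0. \]
For $z\gg1$ the function $K_0(z)$ decays exponentially, and $Y_0(z)=\sum_\pm e^{\pm iz}v_\pm(z)$ with $v_\pm^{(j)}(z)\ll z^{-1/2-j}$.

If $u\mid r^\infty$ and $(q,r)=1$, then $c_{uq}(m(n))=\mu(u)c_q(m(n))$. Compare Fourier coefficients in $n$. For $\alpha=a/q$ it follows that the terms $\nu=0$ in \eqref{vor} add up to zero unless $(q,r)=1$, and then to
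\begin{equation}\label{zero}
 \frac1qe\Big(-\frac{fa\bar r}q\Big)\int W(\xi)\mathcal L_r(q,m(\xi))\,d\xi,
\end{equation}
where $\mathcal L_r(q,y):=\sum_{u\mid r}\mu(u)u^{-1}(\log y+2\gamma-2\log(uq))$. For primitive forms we define
\begin{equation}\label{poly}
 P(\log y_1,\log y_2):=\sum_{(q,R)=1}\frac{c_q(h)}{q^2}\mathcal L_{r_1}(q,y_1)\mathcal L_{r_2}(q,y_2).
\end{equation}
This agrees with the polynomial in \cite{Top17}. Other forms are reduced to primitive ones in Section \ref{sec3}.

We also use an identity of Young \cite{You11}, which holds because $m^{s/2}\sigma_{-s}(m)$ is even in $s$:
\begin{equation}\label{afe}
 d(m)=\sum_{c\ge1}\frac{c_c(m)}cV\Big(\frac c{\sqrt m}\Big),\qquad V(y):=\frac1{\pi i}\int_{(\eps)}\zeta(1+s)e^{s^2}y^{-s}\frac{ds}s.
\end{equation}
The function $V$ decays rapidly, and $V(y)=2\gamma-2\log y+O(y^{1-\eps})$ for all $y>0$.

\subsection{The Kuznetsov formula and the large sieve}

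A cusp of $\Gamma_0(N)$ is equivalent to a fraction with denominator $\lambda\mid N$. There are $\varphi((\lambda,N/\lambda))$ classes for each $\lambda$, of width $N/(\lambda(\lambda,N/\lambda))$. To a cusp $\fa=\tau\infty$ of width $w_\fa$, with $\tau\in\SL(\Z)$, we attach the scaling matrix $\tau\diag(w_\fa^{1/2},w_\fa^{-1/2})$. For a second cusp $\fb=\tau'\infty$ and $c\ge1$, put
\[ S_{\fa\fb}(m,n;c):=\sum e\Big(\frac{ma}{cw_\fa}+\frac{nd}{cw_\fb}\Big),\qquad \tilde c:=c\sqrt{w_\fa w_\fb}. \]
The sum runs over $\mat a*cd\in\tau^{-1}\Gamma_0(N)\tau'$ with $a\bmod cw_\fa$ and $d\bmod cw_\fb$. Its terms correspond to the fractions $a/c\bmod w_\fa$ for which $\tau(a/c)$ is equivalent to $\fb$.

We write $\int dF$ for the sum over orthonormal bases of Maa{\ss} and holomorphic cusp forms for $\Gamma_0(N)$, together with the integral over the Eisenstein series. The spectral parameter is $t_F$, and $\vartheta_F:=|\operatorname{Im}t_F|\le\theta$. For holomorphic forms, $t_F$ denotes the weight $\kappa$. The $n$-th Fourier term of $F$ at $\fa$ is $\rho_F(n,\fa)$ times
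\[ (\cosh\pi t_F)^{\frac12}y^{\frac12}K_{it_F}(2\pi|n|y)e(nx)\qquad\text{or}\qquad\Gamma(\kappa)^{-\frac12}(4\pi n)^{\frac{\kappa-1}2}e(nz). \]
The following formulas are from \cite[Theorems 1 and 2]{DI82} and \cite[Chapter 9]{Iwa02}, with the usual integral representations of the Bessel functions inserted.

\begin{lemma}\label{kuz}
For $m\ge1$, $\pm n\ge1$ and $\phi\in C_c^\infty(0,\infty)$,
\[ \sum_c\frac{S_{\fa\fb}(m,n;c)}{\tilde c}\phi\Big(\frac{4\pi\sqrt{m|n|}}{\tilde c}\Big)=\int\overline{\rho_F(m,\fa)}\rho_F(n,\fb)\phi^\pm(F)\,dF. \]
With $\Phi(v)=\int e^{ivy}\phi(y)\,dy/y$, the transforms $\phi^+(F)$ and $\phi^-(F)$ are, up to bounded factors,
\[ \int\cos(2t_Fu)\big(\Phi(\cosh u)+\Phi(-\cosh u)\big)du\quad\text{and}\quad\int\cos(2t_Fu)\Phi(\sinh u)\,du. \]
Holomorphic forms occur only for the sign $+$, with transform $\int_{-\pi}^\pi e^{-i(\kappa-1)u}\Phi(\sin u)\,du$. If $\fb$ has denominator $\lambda$ and $T,M\ge1$, then
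\begin{equation}\label{ls}
 \int_{|t_F|\le T}\Big|\sum_{M\le\pm n<2M}a_n\rho_F(n,\fb)\Big|^2dF\ll\Big(T^2+\frac{M^{1+\eps}}{\lambda w_\fb}\Big)\sum_n|a_n|^2.
\end{equation}
\end{lemma}

In the opposite direction, let $H(t)$ be even, entire and rapidly decreasing in horizontal strips. Put $\Psi(t)=t\tanh(\pi t)H(t)$ and $\hat\Psi(u)=\int\Psi(t)e^{2itu}dt$. With absolute constants $c_1,c_2$ and $y=4\pi m/\tilde c$,
\begin{multline}\label{bk}
 \int_{\text{non-hol.}}H(t_F)\overline{\rho_F(m,\fa)}\rho_F(m,\fb)\,dF\\
 =c_1\delta_{\fa\fb}\hat\Psi(0)+c_2\sum_c\frac{S_{\fa\fb}(m,m;c)}{\tilde c}\int\cos(y\cosh u)\hat\Psi(u)\,du.
\end{multline}
For the holomorphic forms of weight $\kappa$, with $H$ omitted, Petersson's formula gives
\begin{equation}\label{pet}
 (\kappa-1)\Big(\delta_{\fa\fb}+2\pi i^\kappa\sum_c\frac{S_{\fa\fb}(m,m;c)}{\tilde c}J_{\kappa-1}(y)\Big).
\end{equation}

\subsection{Fourier coefficients at a family of cusps}\label{cusps}

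In this subsection the forms are primitive and $h>0$. Put
\[ N=r_1r_2,\qquad s_i=r_i/g,\qquad k=h/g=s_1f_2-s_2f_1, \]
so that $(k,s_1s_2)=1$. For $(t,g)=1$ we can write
\[ \sigma_t:=\mat{r_1}t0{r_2}=\tau_t'\diag(N,1)\tau_t,\qquad\tau_t,\tau_t'\in\SL(\Z). \]
A matrix $\omega\in\SL(\Z)$ lies in $\tau_t^{-1}\Gamma_0(N)\tau_{t'}$ exactly when $\sigma_t\omega\sigma_{t'}^{-1}\in\SL(\Z)$. Taking $\omega$ upper triangular, we see that $\fa_t:=\tau_t\infty$ has width $s_2$, and that $\fa_t$ and $\fa_{t'}$ are equivalent only for $t\equiv t'\bmod g$. Let $t$ run over any reduced residue system modulo $g$, and define
\[ \epsilon_t:=e(f_2t/r_2),\qquad\Lambda_F(f_1,f_2):=\sum_t\overline{\epsilon_t}\,\rho_F(k,\fa_t). \]

\begin{lemma}\label{weil}
The sum $\sum_{t,t'}\epsilon_t\overline{\epsilon_{t'}}S_{\fa_t\fa_{t'}}(k,k;c)$ vanishes unless $c=r_1\ell$. If $\ell=\ell_1\ell_2$ with $\ell_1\mid N^\infty$ and $(\ell_2,N)=1$, it is
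\[ \ll(N\ell)^\eps N^{\frac12}\ell_1\ell_2^{\frac12}(h,\ell_2)^{\frac12}. \]
\end{lemma}

\begin{proof}
Let $\sigma_t\omega=\omega'\sigma_{t'}$ with $\omega=\mat a*cd$ and $\omega'=\mat{a'}*{c'}{d'}$. Then $r_2c=r_1c'$, $r_1(a'-a)=tc$ and $r_2(d-d')=t'c'$. As $(t,g)=1$, this means
\[ c=r_1\ell,\quad c'=r_2\ell,\quad a'=a+t\ell,\quad d'=d-t'\ell. \]
Conversely, if $\omega,\omega'\in\SL(\Z)$ have such first columns, then $\omega'^{-1}\sigma_t\omega$ has the form $\sigma_{t'}$ with $(t',g)=1$. Our sum therefore equals
\[ \sum_{a,a'}e\Big(f_2\frac{a'+\overline{a'}}{r_2\ell}-f_1\frac{a+\bar a}{r_1\ell}\Big), \]
taken over units $a\bmod r_1\ell$ and $a'\bmod r_2\ell$ such that $(a'-a)/\ell$ is an integer coprime to $g$. By the Chinese remainder theorem and M\"obius inversion, this is $S(h\overline{N\ell_1},h\overline{N\ell_1};\ell_2)$ times
\[ \sum_{j\mid g}\frac{\mu(j)}{j\ell_1}\sum_{b\bmod j\ell_1}S\Big(f_2'+\frac{br_2}j,f_2';r_2\ell_1\Big)S\Big(f_1'+\frac{br_1}j,f_1';r_1\ell_1\Big), \]
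where $f_i'=f_i\overline{\ell_2}$. Since $(f_i',r_i)=1$, the number $(f_i'+br_i/j,f_i',r_i\ell_1)$ divides $(b,\ell_1)$. Weil's bound completes the proof.
\end{proof}

Next we need a substitute for the Hecke relations which allows $(k,N)>1$. The mean squares below do not depend on the choice of orthonormal bases. We may therefore assume that each $F$, cuspidal or not, lies in an irreducible automorphic representation $\pi$ of $\operatorname{PGL}_2$.

\begin{lemma}\label{hecke}
We have
\[ \Lambda_F(f_1,f_2)\ll\sum_{k_0}(k/k_0)^{\theta+\eps}|\Lambda_F(f_1^0,f_2^0)|. \]
Here $k_0$ runs over certain divisors of $(k,N)$, and $r_i\xi+f_i^0$ are primitive forms with $s_1f_2^0-s_2f_1^0=k_0$. These data, and the residue system used on the right, are independent of $F$. For holomorphic $F$ we may take $\theta=0$.
\end{lemma}

\begin{proof}
Put $a(y)=\diag(y,1)$. Then $\rho_F(k,\fa_t)=k^{1/2}\mathcal W(a(k/s_2)\tau_t^{-1})$ for all $k\ge1$, where $\mathcal W$ is a $K_0(N)$-invariant vector in the Whittaker model of the finite part of $\pi$.

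Let $p\mid k$ and $n=v_p(N)$. Let $\mathcal W_p$ be a Whittaker function of $\pi_p$ fixed by the principal congruence subgroup of level $p^n$, and put $b_j(y)=p^{j/2}\mathcal W_p(a(p^jy))$ for $y\in\Z_p^*$. This vanishes for $j<-n$, and the same is true for the translate of $\mathcal W_p$ by the Weyl element. Let $\chi$ run over the characters of $\Q_p^*$ with $\chi(p)=1$, and put $z=p^{-s}$. The local functional equation \cite[Theorem 2.18]{JL70} shows that
\[ L(s,\pi_p\otimes\chi)^{-1}\sum_jz^j\int_{\Z_p^*}b_j(y)\chi(y)\,dy \]
is a Laurent polynomial of degree at most $n-\mathfrak f$, where $\mathfrak f$ is the conductor exponent of $\pi_p\otimes\chi$. By the classification of $\pi_p$ we have $\mathfrak f+\deg L(s,\pi_p\otimes\chi)^{-1}\ge2$ and
\[ \prod_\chi L(s,\pi_p\otimes\chi)^{-1}=(1-\alpha z)(1-\beta z),\qquad|\alpha|,|\beta|\le p^\theta,\quad|\alpha\beta|\le1. \]
In the holomorphic case $|\alpha|,|\beta|\le1$ by Deligne's theorem. Hence $b_j=(\alpha+\beta)b_{j-1}-\alpha\beta b_{j-2}$ for $j>n$. So $b_j$ is a combination of $b_n$ and $b_{n-1}$, with coefficients of size at most $(j-n+1)p^{(j-n)\theta}$ which do not depend on $\mathcal W_p$ or $y$.

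Applying this at all $p\mid k$, we write $\rho_F(k,\fa_t)$ as a combination of the numbers $k_0^{1/2}\mathcal W(a(k_0u/s_2)\tau_t^{-1})$, with coefficients $O((k/k_0)^{\theta+\eps})$ independent of $t$. Here $k_0\mid(k,N)$, and $v_p(k_0)\ge v_p(N)-1$ whenever $v_p(k_0)<v_p(k)$. The idele $u\in\hat\Z^*$ is given by $u_p=(k/k_0)|k/k_0|_p$. Choose an integer $u'\equiv u\bmod N$. From $\sigma_{ut}=a(u)\sigma_ta(u)^{-1}$ we get $a(u)\tau_t^{-1}K_0(N)=\tau_{u't}^{-1}K_0(N)$. Summing over $t$ thus produces $\Lambda_F(f_1^0,f_2^0)$, with $u'f_2^0\equiv f_2\bmod r_2$ and $f_1^0=(s_1f_2^0-k_0)/s_2$.

It remains to check that $f_1^0$ is an integer coprime to $r_1$. Let $p\mid N$. If $v_p(k_0)=v_p(k)$, then $u_pf_1^0\equiv f_1\bmod r_1\Z_p$. Otherwise $p\nmid s_1s_2$ and $v_p(N)\ge2$. Then $p\mid k_0$, so $f_1^0$ is a $p$-adic unit.
\end{proof}

\begin{lemma}\label{mean}
For $T,Y\ge1$ let $\mathcal K(T,Y):=g^{-1}\int_{|t_F|\le T}Y^{2\vartheta_F}|\Lambda_F(f_1,f_2)|^2dF$. Up to factors $(NhTY)^\eps$,
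\begin{align}
 \mathcal K(T,Y)&\ll T^2+\Big(1+\frac{hY}{N^2}\Big)^{2\theta}\Big(1+\frac h{N^2}\Big)^{\frac12-2\theta},\label{Ka}\\
 \mathcal K(T,Y)&\ll T^2k^{2\theta}+\Big(\frac{hY}{N^2}\Big)^{2\theta}.\label{Kb}
\end{align}
\end{lemma}

\begin{proof}
We suppress the $\eps$-powers. Multiply \eqref{bk} and \eqref{pet} for the cusps $\fa_t,\fa_{t'}$ by $\epsilon_t\overline{\epsilon_{t'}}/g$ and sum. We have $\tilde c=N\ell/g$ and $y=4\pi h/(N\ell)$. By Lemma \ref{weil}, a kernel of size $O(Ay^{1/2+\eps})$ contributes $O(Ah^{1/2}/N)$.

First take $H(t)=e^{-t^2/T^2}$. Then $\hat\Psi(0)\ll T^2$ and $\int\hat\Psi=0$. The function $\Psi''$ is integrable on the lines $\operatorname{Im}t=\pm2/5$, uniformly in $T$, so $\hat\Psi(u)\ll u^{-2}e^{-4|u|/5}$. The kernel is therefore
\[ \int\big(\cos(y\cosh u)-\cos y\big)\hat\Psi(u)\,du\ll y^{\frac12+\eps}. \]
So the non-holomorphic forms with real $t_F$ contribute $O(T^2+h^{1/2}/N)$.

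Next take $H(t)=e^{-t^2}(1+\cos(2t\log Y))$. Now $\hat\Psi(u)\ll e^{-4|u|/5}+e^{-4||u|-\log Y|/5}$, and the kernel is $O((yY)^{1/2+\eps})$. By positivity the exceptional forms contribute $O(1+(hY)^{1/2}/N)$. We use this with $Y_0=\max\{1,N^2/h\}$ in place of $Y$, and note that $Y^{2\vartheta_F}\le(1+Y/Y_0)^{2\theta}Y_0^{2\vartheta_F}$. This gives the second term in \eqref{Ka}.

As $J_{\kappa-1}(y)\ll\min\{1,y\}$, the holomorphic forms contribute $O(T^2(1+h^{1/2}/N))$. Lemma \ref{hecke} lets us replace $h$ by $gk_0\le N^2$ here, which gives $O(T^2)$. This proves \eqref{Ka}. Finally, \eqref{Kb} follows from Lemma \ref{hecke} and \eqref{Ka} for $gk_0$.
\end{proof}

\subsection{Linear combinations of Kloosterman sums}

For $(f,v)=1$ define
\[ \Theta_\nu(s,q;v):=\frac1vS(f\bar q,\nu\bar q;v)\,e\Big(\frac{\nu s\bar q}v\Big) \]
if $(q,v)=1$, and $\Theta_\nu(s,q;v):=0$ otherwise. For coprime $v_1,v_2$ we have
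\begin{equation}\label{crt}
 \Theta_\nu(s,q;v_1v_2)=\Theta_\nu(s,qv_2;v_1)\Theta_\nu(s,qv_1;v_2).
\end{equation}
Let $v=p^n$ with $n\ge2$, and $n\ge8$ if $p=2$. Sali\'e's evaluation (\cite{Sal32}, see also \cite[\S12.3]{IK04}) gives, for $p\nmid q$,
\begin{equation}\label{salie}
 \Theta_\nu(s,q;v)=v^{-\frac12}\sum_{\substack{y\bmod v,\ p\nmid y\\ y^2\equiv f\nu}}\psi(y\bar q)\,e\Big(\frac{(\bar fy^2s+2y)\bar q}v\Big),
\end{equation}
where $\psi$ is a combination of at most four Dirichlet characters with bounded coefficients.

\begin{lemma}\label{L4}
For complex numbers $\alpha_\nu$,
\[ \sum_{s,q\bmod v}\Big|\sum_{\nu\bmod v}\alpha_\nu\Theta_\nu(s,q;v)\Big|^4\ll v^{1+\eps}\sum_\nu|\alpha_\nu|^4. \]
\end{lemma}

\begin{proof}
By \eqref{crt} it is enough to prove this for $v=p^n$, with $O(nv)$ in place of $v^{1+\eps}$. Bounded $v$ are trivial.

If \eqref{salie} applies, we treat each character separately and extend the sum to all pairs $(s\bar q,\bar q)$ modulo $v$. This leaves the sum of $\prod_i|\alpha_{\bar fy_i^2}|$ over the solutions of
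\[ 2(y_1+y_2)\equiv2(y_3+y_4),\qquad y_1^2+y_2^2\equiv y_3^2+y_4^2. \]
These imply $2(y_1-y_3)(y_1-y_4)\equiv0$. So each value of a variable occurs in $O(nv)$ solutions, and the bound follows.

Now let $v=p$ be an odd prime, and let $F(z)$ be the inner sum at $z=(s,q)$, $q\not\equiv0$. It suffices to show $\sum_z|F(z)|^4\ll\|\alpha\|_2^4$. Let $\mathbf u_z\in\mathbb C^{p+1}$ have the coordinates $\Theta_\nu(z;p)$ and one further coordinate $p^{-1/2}$. Put $D=s'q-sq'$. Then
\[ \langle\mathbf u_z,\mathbf u_{z'}\rangle=\frac1p+\frac1p\sum_{\substack{a,a'\not\equiv0\\ a-a'\equiv D\overline{qq'}}}e\Big(\frac{f(\overline{aq^2}-\overline{a'q'^2})}p\Big). \]
For $D\not\equiv0$ we take $a'/a$ as the variable, and the term $1/p$ supplies the missing value $1$. We find
\[ |\langle\mathbf u_z,\mathbf u_{z'}\rangle|^2=\mathbf 1_{z'=\pm z}+G(D),\qquad G(D):=p^{-2}S(f\bar D,f\bar D;p)^2,\quad G(0):=0. \]

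Write $G(D)=p^{-1}\sum_t\hat G(t)e(tD/p)$. The kernel $p^{-1}e(D/p)$ is unitary on $\ell^2(\mathbb F_p^2)$, and the dilations $z\mapsto tz$ are diagonalised by multiplicative characters. On functions of mean zero, the form with kernel $G(D)$ therefore has norm at most $\max_\chi|\sum_{t\ne0}\hat G(t)\chi(t)|$. For trivial $\chi$ this sum is $-\hat G(0)\ll1$. For the other $\chi$ its modulus is
\[ \frac1p\Big|\sum_{y,y'\ne0}\bar\chi\big((y+y')(1+\overline{yy'})\big)\Big|=\frac1p\Big|\sum_{\chi_1^2=\chi}\Big(\sum_w\bar\chi(1+w)\chi_1(w)\Big)^2\Big|\le2, \]
as one sees by taking $y'/y$ and $yy'$ as variables.

Let $b_z$ be $|F(z)|^2$ minus its mean. By Cauchy--Schwarz in the tensor square,
\[ \sum_zb_z^2=\sum_zb_z|F(z)|^2\le\|\alpha\|_2^2\Big\|\sum_zb_z\mathbf u_z\otimes\overline{\mathbf u_z}\Big\|\ll\|\alpha\|_2^2\|b\|_2. \]
The mean is $O(\|\alpha\|_2^2/p)$ by orthogonality in $s$ and Weil's bound. The lemma follows.
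\end{proof}

For a primitive form $r\xi+f$ and $r=vv'$, let $\mathcal V_v$ be the space of functions on $\Z^2$ spanned by the $\Theta_\nu(v's,q;v)$.

\begin{lemma}\label{dim}
Let $k\mid r$. The restrictions of the functions in $\mathcal V_v$ to a class in $(\Z/(r/k)\Z)^2$ form a space of dimension $O(k^{1+\eps})$. If $k\mid s_1$, this space is unchanged when the functions are translated by $(s_1,0)$.
\end{lemma}

\begin{proof}
By \eqref{crt} we may consider each $p^n\,\|\,v$ separately. The class fixes $(s,q)$ modulo $p^{n-j}$, where $0\le j\le n$ and $p^j\mid k$. For $j=0$ the dimension is at most $1$. Otherwise it is $O(p^j)$. This is trivial if $n=1$ or $p^n$ is bounded. In the remaining cases, changing $y$ by $p^j$ multiplies the exponential in \eqref{salie} by a factor which is constant on the class. Finally, the translation multiplies $\Theta_\nu(v's,q;v)$ by $e(\nu v's_1\bar q/v)$, which is constant on the part of the class where $(q,v)=1$.
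\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Let $0<\Omega\le1$. Let $W$ be smooth and supported in an interval on which $m_i\asymp x_i$, with $\int|W^{(j)}|\ll(\Omega x)^{1-j}$ for $j\ge1$. Put
\[ \mathcal R(W):=\sum_nW(n)d(m_1(n))d(m_2(n))-\int W(\xi)P(\log m_1(\xi),\log m_2(\xi))\,d\xi. \]
We will prove the two bounds
\begin{align}
 \mathcal R(W)&\ll X^\eps\big(X^{\frac12}\Omega^{-\frac12}+x^{\frac12}X^\theta(R^2+|h|)^{\frac14-\theta}\big),\label{Ra}\\
 \mathcal R(W)&\ll X^\eps\big(X^{\frac12}\Omega^{-\frac12}|h/g|^\theta+x^{\frac12}X^\theta R^{\frac12-2\theta}\big).\label{Rb}
\end{align}
They are trivial unless $X\le\Omega x^2$, which we assume. Since $Rx\le X$, we then have $R^2\le X$. With $\Omega=1$ the two bounds give Theorem \ref{thm1}, including its last assertion. Theorem \ref{thm2} is trivial for $X>x^2$. Otherwise we smooth the ends of $I$ at a cost of $O(\Omega xX^\eps)$ and use \eqref{Ra} with $\Omega=(X/x^2)^{1/3}$, noting that $xX=x_1x_2$.

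We first reduce to primitive forms, one prime $p$ at a time. Remove the $p$-part of the content of each form with
\[ d(p^am)=(a+1)d(m)-a\,d(m/p), \]
where $d$ vanishes at non-integers. In a term containing $d(m_i/p)$, the variable $n$ lies in at most one class modulo $p$, and we substitute $n=n_0+pn'$. The form $m_i/p$ then has leading coefficient prime to $p$, while the content of the other form gains at most one factor $p$. If it does, we repeat the step with $a=1$, and the first of the two new terms is primitive at $p$. Each repetition divides $h$ by $p$. So the process ends, with coefficients of total size $O((1+v_p(h))^3)$.

Altogether we obtain a combination, with coefficients of total size $O(|h|^\eps)$, of sums for primitive forms $m_i(n_0+un')/u_i$ with $u^2\le u_1u_2$. The parameters $x,R,X,h$ are multiplied by $1/u$, $u^2/(u_1u_2)$, $u/(u_1u_2)$, $u/(u_1u_2)$, and the new value of $g$ is at least $gu/(u_1u_2)$. Hence the right sides of \eqref{Ra} and \eqref{Rb} do not increase. We define $P$ as the corresponding combination of the polynomials \eqref{poly}.

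From now on the forms are primitive. By symmetry we may assume that
\[ x_2=r_2x,\qquad x_1=Lr_1x,\qquad X=LRx,\qquad L\ge1. \]

\subsection{Use of Voronoi summation}

We expand $d(m_2(n))$ by \eqref{afe} and apply \eqref{vor}. By \eqref{zero}, the terms $\nu=0$ give
\[ \sum_{(q,R)=1}\frac{c_q(h)}{q^2}\int W(\xi)\mathcal L_{r_1}(q,m_1(\xi))\sum_{u\mid r_2}\frac{\mu(u)}uV\Big(\frac{uq}{\sqrt{m_2(\xi)}}\Big)d\xi. \]
Replacing $V(y)$ by $2\gamma-2\log y$ yields the main term, with an error $O(X^\eps x/\sqrt{x_2})=O(X^\eps x^{1/2})$. There remains
\begin{multline}\label{dual}
 \sum_{\alpha_1,\alpha_2}\frac{e(f_2\alpha_2-f_1\alpha_1)}{c_1c_2}\sum_{\nu\ne0}d(|\nu|)e\Big(-\frac{\nu\overline{a_1}}{c_1}\Big)\\
 \times\int B_\pm\Big(\frac{4\pi\sqrt{|\nu|m_1(\xi)}}{c_1}\Big)V\Big(\frac{c_2}{\sqrt{m_2(\xi)}}\Big)W(\xi)\,d\xi,
\end{multline}
summed over fractions $\alpha_i=a_i/c_i\bmod1$ with $r_1\alpha_1\equiv r_2\alpha_2\bmod1$.

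\subsection{Treatment of the Kloosterman sums}

The integer $r_2\alpha_2-r_1\alpha_1$ is well defined modulo $g$. Fix its greatest common divisor $j$ with $g$, and put
\[ r_i'=r_i/j,\qquad g'=g/j,\qquad N=r_1'r_2'=R/j^2. \]
Let $\varsigma$ be the sign of $h$, and replace $\alpha_i$ by $\varsigma\alpha_i$. We use Section \ref{cusps} for the forms $r_i'\xi+\varsigma f_i$, for which $k=|h|/g$. Our pairs are given by $\alpha_2=\sigma_t\alpha_1$, where $t$ runs over a reduced residue system modulo $g'$ and $\alpha_1\in\Q/s_2\Z$. The first exponential in \eqref{dual} becomes $\epsilon_te(k\alpha_1/s_2)$.

Sort the $\alpha_1$ according to the class $\fb$ of the cusp $\tau_t\alpha_1$ of $\Gamma_0(N)$. Let $\fb$ have denominator $\lambda$ and width $w$. The vector $\sigma_t\binom{a_1}{c_1}$ has the same content as $\diag(N,1)\tau_t\binom{a_1}{c_1}$, namely $\lambda$. Therefore $c_2=r_2'c_1/\lambda$, independently of $t$ and $a_1$. The sum over $t$ and $a_1$ is exactly
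\[ \sum_t\epsilon_tS_{\fa_t\fb}(k,-\varsigma\nu w;c_1), \]
and the argument of the test function in Lemma \ref{kuz} is $y=4\pi\sqrt{|\nu h|/r_2}/c_1$.

Fix the sign of $\nu$, split $\nu$ into ranges $M\le|\nu|<2M$, and split smoothly into dyadic ranges $\sqrt{|\nu|x_1}/c_1\asymp U$. Then
\[ y\asymp C:=U\sqrt{|h|/X},\qquad c_2\asymp C_2:=\frac{r_2'\sqrt{Mx_1}}{\lambda U}. \]
By the decay of $V$ and $K_0$, and repeated partial integration in $\xi$, we may assume that
\begin{equation}\label{ranges}
 C_2\le X^\eps\sqrt{x_2},\qquad U\le X^\eps L/\Omega,\qquad U\le X^\eps\ \text{ if }\nu<0.
\end{equation}
This leaves $O(X^\eps)$ ranges. Insert the integral \eqref{afe} for $V$, cut off at $|s|\le\log X$. As $c_2$ is a constant multiple of $|\nu|^{1/2}/y$, this separates the variables. Up to a factor $X^\eps$, each range is thus bounded by a sum of the form
\begin{equation}\label{block}
 \frac{\sqrt{s_2w}}{C_2}\Big|\sum_\nu a_\nu\sum_t\epsilon_t\sum_{c_1}\frac{S_{\fa_t\fb}(k,-\varsigma\nu w;c_1)}{\tilde c_1}\phi(y)\Big|,\qquad a_\nu\ll1.
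\end{equation}
Here
\[ \phi(y)=\phi_0\Big(\frac yC\Big)\int B_\pm(\alpha y)\Big(\frac{m_2(\xi)}{x_2}\Big)^{\frac s2}W(\xi)\,d\xi,\qquad\alpha:=\sqrt{\frac{r_2m_1(\xi)}{|h|}}. \]
By $\phi_0$ we denote any smooth function supported in a fixed compact subset of $(0,\infty)$, with derivatives $O(X^{i\eps+\eps})$ of each order $i$. Note that $\alpha\gg1$ and $\alpha C\asymp U$.

\subsection{Auxiliary estimates}

Put
\[ T:=(1+U)^{\frac12}(1+U/L)^{\frac12},\qquad Y:=1+(1+U^{-2})X/|h|. \]

\begin{lemma}\label{bessel}
The transform of $\phi$ which occurs for \eqref{block} satisfies
\[ \phi^\pm(F)\ll X^\eps\frac x{(1+U)^{1/2}(1+U/L)}\cdot\frac{Y^{\vartheta_F}}T. \]
It is $O(X^{-A}|t_F|^{-A})$ for any $A$ if $|t_F|>X^\eps T$.
\end{lemma}

\begin{proof}
If $U\le X^\eps$, put $\alpha_0=0$ and absorb $B_\pm$ in $\phi_0$. Otherwise $\nu>0$. We then put $\alpha_0=\alpha$, insert the oscillating form of $Y_0$, and integrate by parts once in $\xi$ if $U>L$. In each case $\phi$ is a superposition of functions $e^{\pm i\alpha_0y}\phi_0(y/C)$, of total mass
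\[ \ll X^\eps x(1+U)^{-\frac12}(1+U/L)^{-1}. \]
For each of these, $\Phi^{(i)}(v)\ll X^\eps C^i$, and $\Phi(v)$ decays rapidly outside $||v|-\alpha_0|\le\Delta:=X^\eps/C$.

Let $v(u)$ be $\cosh u$, $\sinh u$ or $\sin u$, as required by Lemma \ref{kuz}. We claim that the set of $u$ with $||v(u)|-\alpha_0|\le\Delta$ has measure $O(X^\eps/T)$, and that on this set
\[ Cv'(u)\ll X^\eps T,\qquad Cv(u)\ll X^\eps T^2,\qquad e^{|u|}\ll X^\eps Y^{\frac12}. \]
For $U\le X^\eps$ this is clear, since then $T,C\ll X^\eps$. Otherwise we use $h=r_1m_2-r_2m_1$.

If $h>0$, then $L\asymp1$, $T\asymp U$ and $v=\sinh$. The claim follows from $Cv'(u)\asymp U$.

If $h<0$, then $\alpha^2-1=r_1m_2/|h|\asymp\alpha^2/L$, so that $T\asymp U^{1/2}+C\sqrt{\alpha^2-1}$. For $\alpha-1\ge2\Delta$ only $v=\cosh$ occurs, and $|Cv'(u)|\asymp C\sqrt{\alpha^2-1}\asymp T$. For $\alpha-1<2\Delta$ we have $T\ll X^\eps(1+C^{1/2})$ and $||v(u)|-1|\le3\Delta$. So $u$ is within $O(\min\{\Delta^{1/2},\log X\})$ of a stationary point of $v$. The claim follows in both cases.

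The first assertion is now a trivial estimate, and the second follows by repeated partial integration in $u$.
\end{proof}

\subsection{Use of the Kuznetsov formula}

By \eqref{ranges} we have $M\ll X^\eps\lambda^2U^2/(NL)$, so that $M/\lambda\ll X^\eps T^2$. Apply Lemma \ref{kuz} to \eqref{block}. The sum over $t$ becomes $\overline{\Lambda_F}$. By Cauchy--Schwarz, \eqref{ls} and Lemma \ref{bessel}, the expression \eqref{block} is
\[ \ll X^\eps\frac{x\sqrt{s_2wg'M}}{C_2(1+U)^{1/2}(1+U/L)}\mathcal K^{\frac12}=X^\eps\,\Xi\,\lambda\Big(\frac{wx}{jN}\Big)^{\frac12}\mathcal K^{\frac12}, \]
where $\mathcal K=\mathcal K(X^\eps T,Y)$ and
\[ \Xi:=\frac U{L^{1/2}(1+U)^{1/2}(1+U/L)}. \]
Summing over the cusps gives $\sum_\fb\lambda w^{1/2}\le Nd(N)$. So the total for given $j$ and $U$ is
\[ \ll X^\eps j^{-\frac32}(Rx)^{\frac12}\,\Xi\,\mathcal K^{\frac12}. \]
We use Lemma \ref{mean} with $|h|/j$ and $R/j^2$ in place of $h$ and $N$. Compared with $j=1$, this enlarges the bounds for $\mathcal K^{1/2}$ by at most $j^{3/4}$, which is harmless. Moreover
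\[ \Xi\le\min\{1,U\},\qquad\Xi T\le U^{\frac12}\le X^\eps(L/\Omega)^{\frac12},\qquad|h|Y\ll X(1+U^{-2}). \]
Since $LRx=X$ and $R^2\le X$, the bounds \eqref{Ka} and \eqref{Kb} give \eqref{Ra} and \eqref{Rb} respectively. This proves Theorems \ref{thm1} and \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

Put $K=x^\eta$ and $Z=x^{2\delta}$, and let $k_i\in[K,K^2]$ be a divisor of $r_i$. In this section $C$ denotes an absolute constant which may vary. At a cost of $O(x^{1+\eps}/Z)$ we replace the indicator function of $I$ by $W^2$, where $W$ is real, supported in $I$, of bounded variation, and $W^{(j)}\ll(Z/x)^j$. Our sum is then
\[ \int_0^1G_1(\alpha)\overline{G_2(\alpha)}\,d\alpha,\qquad G_i(\alpha):=\sum_nW(n)d(m_i(n))e(n\alpha). \]
We drop the index $i$ when only one form is involved. We use \eqref{vor} at $a/q$ with the weight $W(\xi)e(\beta\xi)$. The denominators there are $c=qv$ with $v=(c,r)$. Partial integration shows that $I_\nu(c)$ is negligible unless
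\begin{equation}\label{length}
 |\nu|\le x^\eps c^2(Z+|\beta|x)^2/(rx).
\end{equation}
By the second derivative test, $I_\nu(c)\ll d(|\nu|)\,c\,(x/(r|\nu|))^{1/2}$ for $\nu\ne0$.

\subsection{The major arcs}

Let $Q_0=x^{1/2}/Z^2$. Let $\mathfrak M$ be the union of the disjoint arcs $\alpha=a/q+\beta$ with $q\le Q_0$ and $|\beta|\le Q_0/(qx)$, and let $\mathfrak m$ be its complement. On $\mathfrak M$ write $G=\mathcal M+\mathcal E$, where $\mathcal M$ is the term \eqref{zero}. The integral in $\mathcal M$ is $O(x^\eps\min\{x,|\beta|^{-1}\})$. By Plancherel's theorem,
\[ \int_{\mathfrak M}\mathcal M_1\overline{\mathcal M_2}=\int W^2P(\log m_1,\log m_2)\,d\xi+O\Big(\frac{x^{1+\eps}}{Q_0}\Big),\qquad\int_{\mathfrak M}|\mathcal M|^2\ll x^{1+\eps}. \]

In $\mathcal E$ we have $|\nu|\le M:=x^\eps Q_0Z$, by \eqref{length}. Fix $v$, and write $q=q'q''$ with $q'\mid r^\infty$ and $(q'',r)=1$. The sum over the numerators in \eqref{vor} splits into two factors. One is an exponential modulo $q''$. The other is a Kloosterman sum $S^*(a_0,\nu)$ modulo $q'v$, restricted to a class $a_0\bmod q'$ determined by $a$. Every prime factor of $q'$ divides $v$, and $(f,v)=1$. So Parseval's identity and Weil's bound give
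\[ \sum_{a_0\bmod q'}|S^*(a_0,\nu)|^2=\frac1{q'}\sum_{b\bmod q'}\big|S(f\overline{q''}+bv,\nu\overline{q''};q'v)\big|^2\ll(q'v)^{1+\eps}. \]
Using orthogonality modulo $q''$, we get
\[ \sum_a|\mathcal E(a/q+\beta)|^2\ll x^{1+\eps}(q+q'M). \]
Since $\sum_{q\le Q_0}q'/q\ll x^\eps$, it follows that $\int_{\mathfrak M}|\mathcal E|^2\ll x^\eps Q_0^2Z=x^{1+\eps}Z^{-3}$. By Cauchy--Schwarz, the major arcs give the main term with an error $O(x^{1+\eps}Z^{-3/2})$.

\subsection{The minor arcs}

\begin{lemma}\label{shape}
Let $Z\le Y\le x^{1/10}$, $x^{1/2}/Y\le Q\le x^{1/2}Y$ and $|\beta|\le Y/x$. There are functions $F_{v,\zeta}\in\mathcal V_v$ such that, for $Q\le q\le2Q$, $1\le s\le q$ and $(q,rs)=1$,
\[ G\Big(\frac{\bar s}q+\beta\Big)=x^{\frac12}e\Big(-\frac{f\overline{rs}}q\Big)\sum_{v\mid r}\int_{\mathbb R^2}F_{v,\zeta}(s,q)\,e\Big(\frac{\zeta_1s+\zeta_2q}Q\Big)\frac{d\zeta}{(1+|\zeta|)^3}+O(x^{-1}). \]
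They satisfy $\sum_{|s|,|q|\le4Q}|F_{v,\zeta}(s,q)|^4\ll Y^C(Q+r)^2$.
\end{lemma}

\begin{proof}
The fractions in \eqref{vor} are $\overline{rs}/q+t/v$, with $r=vv'$ and $(t,v)=1$. Summing over $t$ and using $\bar v/q+\bar q/v\equiv1/(vq)\bmod1$, we obtain
\[ G\Big(\frac{\bar s}q+\beta\Big)=e\Big(-\frac{f\overline{rs}}q\Big)\sum_{v\mid r}\sum_\nu\Theta_\nu(v's,q;v)\,e\Big(-\frac{\nu v's}{vq}\Big)\frac{I_\nu(vq)}q. \]
By \eqref{length} we may restrict to $|\nu|\le Y^Cv/v'$. The last two factors then form a smooth function of $(s/Q,q/Q)$, whose derivatives of order at most $3$ are $O(x^{1/2}Y^C)$. Multiply it by a fixed cut-off and apply Fourier inversion. This gives the formula, and the coefficients of $F_{v,\zeta}$ are $O(Y^C)$ and supported on $O(1+Y^Cv/v')$ classes modulo $v$. The map $s\mapsto v's$ is $(v,v')$-to-one modulo $v$. So Lemma \ref{L4} bounds the fourth moment over a period by
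\[ Y^C(v,v')\,v\,(1+v/v')\ll Y^Cv^2.\qedhere \]
\end{proof}

By Dirichlet's theorem, each $\alpha\in\mathfrak m$ is within $1/x$ of a fraction $a/q$ with $Q_0<q\le x/Q_0$. Let $a_1/q_1$ be a Farey neighbour with $q_1\le q$. By inclusion--exclusion there is $1\le j\ll r^\eps$ such that $(q_1+jq,r)=1$. The fraction $(a_1+ja)/(q_1+jq)$ is within $2Z^4/x$ of $\alpha$. So Lemma \ref{shape} with $Y=2Z^4$ covers all of $\mathfrak m$, and it gives
\begin{equation}\label{minor4}
 \int_{\mathfrak m}|G(\alpha)|^4d\alpha\ll Z^Cx^2.
\end{equation}

\subsection{Use of Jutila's circle method}

Let $Z\le Y\le K^{1/2}$ be a parameter, and put $Q=x^{1/2}Y$, so that $r_i\le Q$. Define
\[ A:=\Big\{j_1\frac{r_1}{k_1}+j_2\frac{r_2}{k_2}:0\le j_i<k_i\Big\}\subset[0,2Q],\qquad B:=A\times A. \]
Then $|B|\le K^8$. Each class modulo $r_i/k_i$ which meets $B$ contains at least $k_i^2$ of its points.

Consider the primes in $[Q^{1/2},(2Q)^{1/2}]$ which divide neither $hR$ nor any non-zero difference of two elements of $A$. Only $O(K^8)$ primes are excluded. Let $\mathcal Q$ be the set of products of two distinct such primes, so that $\Sigma:=\sum_{q\in\mathcal Q}\varphi(q)\gg Q^{2-\eps}$. Let $\tilde I(\alpha)$ be $x/(2\Sigma)$ times the number of fractions with denominator in $\mathcal Q$ which lie within $1/x$ of $\alpha$. Jutila's lemma (\cite{Jut92}, see also \cite[\S3]{Mun13}) states that
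\[ \int_0^1|1-\tilde I(\alpha)|^2d\alpha\ll\frac{Q^{2+\eps}x}{\Sigma^2}. \]
Together with \eqref{minor4}, this shows that
\begin{equation}\label{jut}
 \int_{\mathfrak m}G_1\overline{G_2}=\int_{\mathfrak m}\tilde IG_1\overline{G_2}+O\big(x^{1+\eps}Z^CY^{-1}\big).
\end{equation}

We insert Lemma \ref{shape} on the right. Fix $|\beta|\le1/x$ and $\zeta\in\mathbb R^2$. For $z=(s,q)$ put
\[ w(z):=e\Big(\frac{h\overline{Rs}}q+\frac{\zeta_1s+\zeta_2q}Q\Big) \]
if $q\in\mathcal Q$, $1\le s\le q$, $(s,q)=1$ and $\bar s/q+\beta\in\mathfrak m$. Otherwise put $w(z):=0$.

For given $q$, the last condition restricts $s$ to $O(Y^2)$ intervals. Indeed, $\bar s/q+\beta\in\mathfrak M$ holds exactly when there are integers $i,j$ with
\[ 1\le js-iq\le Q_0,\qquad|j/q+(js-iq)\beta|\le Q_0/x, \]
and necessarily $i,j\ll Y$.

\begin{lemma}\label{bilinear}
Let $\eta\le2^{-140}$. For $i=1,2$, let $F_i$ lie in one of the spaces $\mathcal V_v$ attached to $m_i$. Then
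\[ \sum_zw(z)F_1(z)\overline{F_2(z)}\ll QK^{-\frac18}\|F_1\|_4\|F_2\|_4, \]
where the norms are taken over $\Z^2\cap[-4Q,4Q]^2$.
\end{lemma}

This lemma and \eqref{jut} give
\[ \int_{\mathfrak m}G_1\overline{G_2}\ll x^{1+\eps}\big(Z^CY^{-1}+Y^CK^{-\frac18}\big). \]
Take $Y=Z^{C+1}$. If $\delta/\eta$ is a small enough absolute constant, the right side is $O(x^{1+\eps}/Z)$, and Theorem \ref{thm3} follows. It remains to prove Lemma \ref{bilinear}.

\subsection{Correlations of Kloosterman fractions}

\begin{lemma}\label{vdc}
Let $b_1,\dots,b_{32},b_1',\dots,b_{32}'\in B$, where $(b_i')$ is not a permutation of $(b_i)$. For any $q_0$ and $s^*$, writing $z_0=(s_0,q_0)$, we have
\[ \sum_{s_0\equiv s^*\,(k_1k_2)}\ \prod_{i=1}^{32}w(z_0+b_i)\overline{w(z_0+b_i')}\ll\frac{Y^2Q^{1-2^{-129}}}{k_1k_2}. \]
\end{lemma}

\begin{proof}
We may assume that all the moduli lie in $\mathcal Q$. Distinct ones are then coprime, by the choice of $\mathcal Q$. Put $s_0=s^*+k_1k_2n$. Then $n$ runs over $O(Y^2)$ intervals, each of length at most $N:=4Q/(k_1k_2)$. The linear phases contribute a constant. So the summand is a constant times $\prod_{j=0}^J\psi_j(n)$, where $J\le127$, $|\psi_j|\le1$, and the $\psi_j$ have distinct prime periods $p_j\asymp Q^{1/2}$. By hypothesis we can arrange that
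\[ \psi_0(n)=e\Big(\frac a{p_0}\sum_{\sigma\in A}n_\sigma\overline{(s_0+\sigma)}\Big) \]
apart from $O(1)$ classes modulo $p_0$. Here $p_0\nmid a$, and the integers $n_\sigma$ are not all zero, with $\sum|n_\sigma|\le64$. The $\sigma$ are distinct modulo $p_0$.

Let $S$ be the sum over one interval, and put $H=\lfloor Q^{1/4}\rfloor$, so that $Hp_j\le N$. Shift $n$ by $h_Jp_J$, average over $1\le h_J\le H$, and apply Cauchy--Schwarz. This removes $\psi_J$ and preserves the periods of the other factors. After $J$ such steps,
\[ |S/N|^{2^J}\ll\frac1H+\frac1N\max\Big|\sum_{n\in I'}\Delta_{h_1p_1}\cdots\Delta_{h_Jp_J}\psi_0(n)\Big|. \]
Here $\Delta_l\psi(n)=\psi(n+l)\overline{\psi(n)}$, and the maximum is over $0<|h_j|<H$ and intervals $I'$ of length at most $N$.

The phase is now a rational function modulo $p_0$ with $O(1)$ simple poles. Its residues are $a$ times bounded integers, obtained from the function $\sigma\mapsto n_\sigma$ on $\Z/p_0\Z$ by taking differences with the non-zero steps $k_1k_2h_jp_j$. That function is not constant, so its complex Fourier transform is non-zero at some non-zero frequency. Taking differences preserves this property. Hence at least one pole remains. By Weil's bound over complete periods, the last sum is $O(Np_0^{-1/2}+p_0)$. Thus $|S/N|^{2^J}\ll Q^{-1/4}$, and the lemma follows.
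\end{proof}

\subsection{Proof of Lemma \ref{bilinear}}

The sum in question equals
\begin{equation}\label{tile}
 \frac1{|B|}\sum_{z_0\in[-2Q,2Q]^2}\ \sum_{b\in B}w(z_0+b)F_1(z_0+b)\overline{F_2(z_0+b)}.
\end{equation}
Let $\mathbf F_i=(F_i(z_0+b))_{b\in B}$. Apply Lemma \ref{dim} to each class modulo $r_i/k_i$ which meets $B$. It shows that $\mathbf F_i$ lies in a subspace of $\mathbb C^B$ of dimension
\[ \ll k_i^{1+\eps}|B|k_i^{-2}\le|B|K^{-1+\eps}, \]
and that this subspace depends only on $q_0$ and on $s_0\bmod k_1k_2$. Let $\Pi_i$ be the orthogonal projection onto it, and let $(\mathbf e_b)$ be the standard basis. Put
\[ B':=\{b\in B:\|\Pi_i\mathbf e_b\|^2\le K^{-\frac12}\text{ for }i=1,2\}. \]
Since $\sum_b\|\Pi_i\mathbf e_b\|^2=\tr\Pi_i$, we have $|B\setminus B'|\ll|B|K^{-1/2+\eps}$. By H\"older's inequality, the terms $b\notin B'$ contribute $O(QK^{-1/4+\eps}\|F_1\|_4\|F_2\|_4)$ to \eqref{tile}.

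The remaining inner sum is $\mathbf F_2^*\mathbf M_{z_0}\mathbf F_1$, where
\[ \mathbf M_{z_0}:=\sum_{b\in B'}\mathbf A_b,\qquad\mathbf A_b:=w(z_0+b)\Pi_2\mathbf e_b\mathbf e_b^*\Pi_1. \]
By H\"older's inequality again, its contribution is at most
\[ \Big(\sum_{z_0}\|\mathbf M_{z_0}\|^2\Big)^{\frac12}\|F_1\|_4\|F_2\|_4, \]
with the operator norm. It therefore suffices to show that
\begin{equation}\label{trace}
 \sum_{z_0}\tr\big((\mathbf M_{z_0}^*\mathbf M_{z_0})^{32}\big)\ll Q^2K^{-8}.
\end{equation}

Expand the trace as a sum over tuples $(b_i)$ and $(b_i')$. Each term is a product as in Lemma \ref{vdc}, times a coefficient of modulus at most $1$ which depends on $z_0$ only through $q_0$ and $s_0\bmod k_1k_2$. The tuples which are not permutations of each other thus contribute
\[ \ll|B|^{64}Y^2Q^{2-2^{-129}}\le K^{513}Q^{2-2^{-129}}\le Q^2K^{-8}. \]

For each $z_0$, the other tuples add up to exactly $\mathbb E\tr((\tilde{\mathbf M}^*\tilde{\mathbf M})^{32})$. Here $\tilde{\mathbf M}=\sum_{b\in B'}\xi_b\mathbf A_b$, and the $\xi_b$ are independent and uniformly distributed on the unit circle. The non-commutative Khintchine inequality of Lust-Piquard \cite{LP86} states that this expectation is
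\[ \ll\tr\Big(\Big(\sum_b\mathbf A_b^*\mathbf A_b\Big)^{32}\Big)+\tr\Big(\Big(\sum_b\mathbf A_b\mathbf A_b^*\Big)^{32}\Big), \]
with an absolute implied constant. By the definition of $B'$, the two inner sums are at most $K^{-1/2}\Pi_1$ and $K^{-1/2}\Pi_2$ as positive operators. So the expectation is $O(|B|K^{-16})=O(K^{-8})$. This proves \eqref{trace}, and with it Lemma \ref{bilinear} and Theorem \ref{thm3}.

Finally, for Corollary \ref{cor} we take $r_1=r_2=q$, $f_1=a$, $f_2=a+l$ and $x_1=x_2=y$, so that $x=y/q$ and $X=qy$. The first assertion follows from Theorem \ref{thm2}, and it implies the second for $q\le y^{1/4}$. A larger $q$ with no prime factor above $x^c$ has a divisor in $[x^c,x^{2c}]$, and Theorem \ref{thm3} applies.

\end{document}
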